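\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\uk}{\underline{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Optimal Separation Constants]{Optimal Separation Constants for Lattices in
$p$-adic Representations of $GL_2(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

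\begin{abstract}
Let $F$ be a finite extension of $\mathbb{Q}_p$ with residue field of order $q$.
In \cite{Ass} Assaf obtained invariant norms on locally algebraic representations of
$GL_2(F)$ from an estimate for the operator $T-a$ on the compact induction of
$\mathrm{Sym}^k$, valid for $k\le q^2/2$ under conditions on $k$ and $a$. We prove this
estimate for all $k$ and all integral $a$, and we determine its best constant up to
$O(\log^2k)$. The main term is an explicit piecewise linear function of $k$ and $v(a)$.
We also show that the torsion of the integral cokernel of $T-a$ has exponent
$\min(v(a),k/(q+1))+O(\log k)$, where the error term has optimal order. This gives, for
every $F$, a radius of local constancy in $a$ for the reductions of the standard lattice.
For weights involving several embeddings of $F$ we find the order of magnitude of both
constants.
\end{abstract}
\maketitle
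\tableofcontents

\section{Introduction, Notation and Main Results}

\subsection{Introduction}

Let $F$ be a $p$-adic field and $G=GL_2(F)$. A weight $\uk$ and a $p$-adic integer $a$
determine a locally algebraic representation $\Pi_{\uk,a}$ of $G$, the cokernel of $T-a$ on
a compact induction, together with a finitely generated lattice $\Theta_{\uk,a}$. In this
setting the conjecture of Breuil and Schneider \cite{BS} asks that $\Theta_{\uk,a}$ be
separated, so that its gauge is an invariant norm.

Breuil \cite{Bre} proved this for $F=\mathbb{Q}_p$ and small weights by means of an estimate
on the Bruhat--Tits tree: if $(T-a)f$ is integral outside a ball, then $f$ has bounded
denominators outside a smaller ball. De Ieso \cite{DI} treated small weights for any $F$.
Assaf \cite{Ass} reached weights up to $q^2/2$, concentrated at one embedding and subject
to further conditions. Ghate and Pandey \cite{GP} have recently added some weights for
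$F=\mathbb{Q}_{p^2}$. Invariant norms have also been constructed with
$(\varphi,\Gamma)$-modules for $F=\mathbb{Q}_p$ \cite{BB}, with Kirillov models \cite{AKS},
and by patching \cite{CEG,Pyv}.

The estimate carries more information than the existence of a norm. Its constant bounds the
denominators of all the relations in $\Theta_{\uk,a}$, and therefore controls how the
reduction of this lattice varies with $a$. The purpose of this paper is to find that
constant. For a weight concentrated at one embedding we determine it asymptotically, for
every $F$ and uniformly in $a$.

Our argument is local. We regard $Tf=af$ as a second order difference equation on the tree
and use the associated Green formula. At a single vertex, we count the zeros of a Wronskian
in order to limit the cancellation among the terms of the equation. This way of counting
zeros is classical, and it loses only $O(\log k)$ digits thanks to an estimate of Dwork and
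Robba \cite{DR}. The outcome is a maximum principle. Applied to $f$ it gives the upper bound
for the constant, and applied to a solution of the dual problem it gives the lower bound.

\subsection{Notation}

We mostly keep the notation of \cite{Ass}. The field $F$ has ring of integers $\OO_F$,
uniformizer $\varpi$, ramification index $e$ and residue field of order $q$. The valuation
$v$ is normalized by $v(\varpi)=1$. The coefficient field $C$ is finite over $\mathbb{Q}_p$,
the set $S$ of embeddings $F\to C$ has $[F:\mathbb{Q}_p]$ elements, and a square root of
each $\sigma(\varpi)$ is fixed in $C$. We put $K=GL_2(\OO_F)$ and $\alpha=\diag(1,\varpi)$,
and $Z$ is the center of $G$.

For $j\in\mathbb{Z}^S$ and $u\in F$ we write $|j|=\sum j_\sigma$ and
$u^j=\prod\sigma(u)^{j_\sigma}$, and binomial coefficients are products over $S$. We fix
$\uk\in\mathbb{Z}_{\ge0}^S$, written $k$ inside formulas, and set
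\[
S^+=\{\sigma\mid k_\sigma\neq0\},\qquad \tau=\prod_\sigma\sigma(\varpi)^{k_\sigma/2},
\qquad L=1+e\sum_\sigma\lfloor\log_p(k_\sigma+1)\rfloor .
\]
Thus $L$ is of the order of $\log(|k|+2)$. By Kummer's theorem, $v\binom ij\le L$ for
$0\le j\le i\le k$. We fix $a\in\OO_C$ and put $\nu=v(a)\in[0,\infty]$. We write
$t^+=\max(t,0)$. \emph{All implied constants are effective and depend only on $F$.}

\subsection{Main Results}

Let $V=\bigotimes_\sigma(\mathrm{Sym}^{k_\sigma}C^2)^\sigma$, twisted by an unramified
character so that $\varpi\in Z$ acts trivially, and let $V^0$ be the lattice spanned by the
monomials. Put $\II=ind_{KZ}^GV$ and $\II^0=ind_{KZ}^GV^0$. For $t\in\mathbb{R}$ let $\II^t$
be the union of the $b\II^0$ with $v(b)\ge t$. Let $T$ be the usual Hecke operator, recalled
in Section 2. The lattice $\Theta_{\uk,a}$ is the image of
\[
\theta:\II^0/(T-a)\II^0\longrightarrow\Pi_{\uk,a}=\II/(T-a)\II .
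\]
Let $B_N\subset\II$ consist of the functions supported within distance $N$ of the standard
vertex of the tree.

\begin{defn}
The \emph{separation constant} $\epsilon(\uk,a)$ is the least $\epsilon\in[0,\infty]$ such
that, for all $N\ge1$, $t\in\mathbb{R}$ and $f\in\II$,
\begin{equation}\label{eq:sep}
(T-a)f\in B_N+\II^t\ \Longrightarrow\ f\in B_{N-1}+\II^{t-\epsilon}.
\end{equation}
The \emph{torsion exponent} $\epsilon_0(\uk,a)$ is the least $\epsilon\in[0,\infty]$ such
that $(T-a)f\in\II^0$ implies $f\in\II^{-\epsilon}$.
\end{defn}

If $\epsilon(\uk,a)$ is finite, then the pair $(\uk,a)$ is separated in the sense of
\cite{Ass}. Since $T-a$ is injective on $\II$, an element $b\in\OO_C$ kills $\ker\theta$
exactly when $v(b)\ge\epsilon_0(\uk,a)$. De Ieso \cite{DI} determined when $\theta$ is
injective, that is, when $\epsilon_0=0$. The main theorem of \cite{Ass} reads as follows.

\begin{thm}[Assaf]\label{thm:assaf}
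Suppose that $|S^+|=1$ and $k=dq+r\le q^2/2$, with $0\le r<q$. The pair $(k,a)$ is
separated if $r<q-d$ and $\nu\le1$; if $2\nu-1\le r<q-d$ and $1\le\nu\le e$; and if $k<pq$,
$r\ge d-1$ and $\nu\ge d$.
\end{thm}

The constants obtained there are $d+\nu$ in the first two cases and $d$ in the third. We
remove all the conditions on $k$ and $a$, and find both constants asymptotically.

\begin{thm}\label{thm:main}
Suppose that $|S^+|=1$, and let $k$ be the nonzero entry of $\uk$. Let $a\in\OO_C$ be
arbitrary, and put
\[
\mu=\min\Big(\nu,\frac{k}{q+1}\Big),\qquad \mu'=\min\Big(\nu,\frac kq\Big).
\]
$(i)$ The separation constant is
\[
\epsilon(k,a)=\frac{k}{q-1}-\sum_{i\ge2}\min\Big(\nu,\frac{k}{2q^i}\Big)
-\frac{\mu'-\mu}{2}+O\big(\log^2(k+2)\big).
\]
$(ii)$ The torsion exponent is $\epsilon_0(k,a)=\mu+O(\log(k+2))$.

\noindent$(iii)$ If $k=1+(q-1)p^N$ with $N\ge1$, then $\epsilon_0(k,\varpi^{1/2})\ge N+1$.
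Hence the error term in $(ii)$ cannot be replaced by $o(\log k)$, for any $F$.
\end{thm}

Without the hypothesis $|S^+|=1$ we have the following bounds.

\begin{thm}\label{thm:all}
For all $\uk\in\mathbb{Z}_{\ge0}^S$ and all $a\in\OO_C$,
\begin{gather*}
\sum_\sigma\Big\lfloor\frac{k_\sigma}{q}\Big\rfloor\le\epsilon(\uk,a)\le O(|k|),\\
\min\Big(\nu,\sum_\sigma\Big\lfloor\frac{k_\sigma}{q+1}\Big\rfloor\Big)
\le\epsilon_0(\uk,a)\le O\big(\min(\nu,|k|)+\log(|k|+2)\big).
\end{gather*}
\end{thm}

\begin{cor}\label{cor:main}
The lattice $\Theta_{\uk,a}$ is separated. If $a',b\in\OO_C$ satisfy $v(b)>0$ and
$v(a-a')\ge\epsilon_0(\uk,a)+v(b)$, then $\Theta_{\uk,a}/b$ and $\Theta_{\uk,a'}/b$ are the
same quotient of $\II^0$. For $|S^+|=1$ this holds as soon as
\[
v(a-a')\ge\min\Big(v(a),\frac k{q+1}\Big)+c_F\log(k+2)+v(b),
\]
where $c_F$ depends only on $F$.
\end{cor}

\begin{example}
Up to $O(\log^2k)$, the constant $\epsilon(k,a)$ equals
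\begin{enumerate}
\item $k/(q-1)$ if $\nu\le1$, and this is its largest value;
\item $k/q+k/(2q(q-1))$ if $k/(2q^2)\le\nu\le k/(q+1)$;
\item $qk/(q^2-1)$ if $\nu\ge k/q$, for instance if $a=0$.
\end{enumerate}
\end{example}

\begin{rem}
For $F=\mathbb{Q}_p$ the reduction of $\Theta_{k,a}$ is related by \cite{Ber10} to that of
the crystalline representation of weight $k+2$ and trace $a$, whose local constancy has been
much studied. Berger \cite{Ber12} proves it for
$v(a-a')>2v(a)+\sum_{n\ge0}\lfloor(k+1)/(p^n(p-1))\rfloor$; see also \cite{Tor}. Around
$a=0$ there is the bound $\lfloor(k+1)/p\rfloor$ of \cite{BL}, and there are bounds with
main term $k/(p+1)$, under additional hypotheses, in \cite{Ars,LTXZ}. The idea of deducing a
radius from the denominators of relations in $\Theta_{k,a}$ appears in \cite[\S9]{Roz}.
\end{rem}

\begin{rem}
We have not found asymptotic formulas when $|S^+|>1$, and we do not know whether $\log^2$
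can be lowered to $\log$ in Theorem \ref{thm:main}$(i)$. In the bounded range of Theorem
\ref{thm:assaf}, the explicit constants of \cite{Ass} are smaller than our error terms.
\end{rem}

\section{Preliminaries}

\subsection{The Bruhat--Tits Tree}

We realize $V$ as the space of polynomials $P=\sum_{0\le j\le k}P_jz^j$ in
$z=(z_\sigma)_{\sigma\in S}$, with
\[
(hP)(z)=\tau^{-v(\det h)}(h_{11}+h_{21}z)^k\,
P\Big(\frac{h_{12}+h_{22}z}{h_{11}+h_{21}z}\Big),
\]
where the entries of $h$ act on $z_\sigma$ through $\sigma$. The Gauss valuation
$v(P)=\min_jv(P_j)$ is invariant under $KZ$.

Let $\TT=G/KZ$ be the set of vertices of the tree, $s_0$ the standard vertex, and
$s_n=\alpha^{-n}s_0$. We write $x\sim y$ for adjacent vertices, and $\TT(x,y)$ for the
half-tree of vertices closer to $y$ than to $x$. The group $G$ is transitive on oriented
edges. Each vertex $x=hs_0$ defines a valuation $v_x(P)=v(h^{-1}P)$, and
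\begin{equation}\label{eq:sn}
v_{s_n}(\tau^nP)=\min_j\big(v(P_j)+n|j|\big).
\end{equation}
In particular $v_x$ and $v_y$ differ by at most $v(\tau)=|k|/2$ when $x\sim y$.

Let $c$ run through $\infty$ and the $q$ Teichm\"uller representatives. Put
$h_\infty=\mat0110$, and $h_c=\mat1c01$ for finite $c$. The vertices $h_c^{-1}s_1$ are the
neighbors of $s_0$, and we denote them by $c$ as well. The numbers $P_{c,j}=(h_cP)_j$ are
the Taylor coefficients of $P$ at $c$, and
\begin{equation}\label{eq:nb}
v_c(\tau P)=\min_j\big(v(P_{c,j})+|j|\big).
\end{equation}

\subsection{The Hecke Operator}

We identify $[h,P]\in\II$ with the function on $\TT$ that takes the value $hP$ at $hs_0$ and
vanishes elsewhere. Then $\II$ is the space of finitely supported functions $\TT\to V$, with
$(hf)(x)=h(f(h^{-1}x))$. For any function $f:\TT\to V$ put $v(f)=\inf_xv_x(f(x))$. We call
$f$ \emph{bounded} if $v(f)>-\infty$; the infimum is then attained. We have
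$\II^t=\{f\in\II\mid v(f)\ge t\}$.

The operator $T$ of \cite{Bre,DI,Ass} corresponds to the function on $KZ\alpha^{-1}KZ$ whose
value at $\alpha^{-1}$ is $z^j\mapsto\varpi^{k-j}z^j$. This endomorphism is $\tau$ times the
action of $\alpha^{-1}$. Hence
\[
(Tf)(x)=\sum_{y\sim x}\tau f(y).
\]
This formula makes sense for all functions, and $v(Tf)\ge v(f)$.

Let $\RR=\TT(\infty,s_0)$. It is a tree rooted at $s_0$ in which each vertex has $q$
children. The \emph{depth} of a vertex is its distance from $s_0$.

\begin{lem}\label{lem:root}
The constant $\epsilon(\uk,a)$ is the least $\epsilon\ge0$ such that, for all $f\in\II$
supported on $\RR$,
\[
v(f(s_0))\ge\min_{y\in\RR\smallsetminus\{s_0\}}v_y\big((T-a)f(y)\big)-\epsilon .
\]
Moreover $\epsilon_0(\uk,a)\le\epsilon(\uk,a)$.
\end{lem}

\begin{proof}
The inequality involves only the restriction of $f$ to $\RR$, and by translation it applies
to every half-tree. A vertex at distance at least $N$ from $s_0$ is the root of a half-tree
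whose other vertices are at distance more than $N$. So the inequality implies
\eqref{eq:sep}, and likewise $\epsilon_0\le\epsilon$. For the converse, apply \eqref{eq:sep}
to functions supported on such a half-tree with root at distance exactly $N$.
\end{proof}

\subsection{Green's Formula}

We use the standard pairing on $V$,
\[
\langle P,Q\rangle=\sum_j(-1)^{|j|}\binom kj^{-1}P_jQ_{k-j}.
\]
An element $h\in G$ multiplies it by the unit $\tau^{-2v(\det h)}(\det h)^k$. Therefore
\begin{equation}\label{eq:pair}
v\langle P,Q\rangle\ge v_x(P)+v_x(Q)-L\qquad(x\in\TT).
\end{equation}
Conversely, a linear form $\phi$ with $v(\phi(P))\ge v_x(P)-t$ for all $P$ is of the form
$\langle\,\cdot\,,Q\rangle$ with $v_x(Q)\ge-t$. So $\sum_x\langle f(x),g(x)\rangle$
identifies the bounded functions $g$ with the continuous linear forms on $\II$, and $T$ is
its own transpose. Since $C$ is discretely valued, the Hahn--Banach theorem holds: a
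continuous linear form on a subspace extends with the same bound \cite[\S9]{Sch}.

The \emph{edge data} of a function $f$ are the pair $(f(s_0),\tau f(s_1))\in V\oplus V$. Put
\[
\omega\big((P,Q),(P',Q')\big)=\langle P,Q'\rangle-\langle Q,P'\rangle,
\]
and write $\omega(f,g)$ for the value of $\omega$ on the edge data of $f$ and $g$. For
$f\in\II$ and any function $g$,
\begin{equation}\label{eq:green}
\omega(f,g)=\sum_{y\in\TT(s_0,s_1)}
\Big(\langle(T-a)f(y),g(y)\rangle-\langle f(y),(T-a)g(y)\rangle\Big).
\end{equation}
Indeed, the two contributions of each edge inside the half-tree cancel.

\section{Representations of $GL_2(F)$}

\subsection{Denominators in the Group Algebra}

Let $I'\subset K$ be the stabilizer of $s_1$. It acts diagonally on edge data. It contains
$\diag(1,t)$ for $t\in\OO_F^\times$, which multiplies $z^j$ by $t^j$. For $u\in\OO_F$ it
also contains $\bn(u)=\mat1{\varpi u}01$ and $\bar\bn(u)=\mat10u1$. These act as
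$\sum_lu^lD_l$ and $\sum_lu^l\bar D_l$, where
\[
D_lz^j=\varpi^l\binom jlz^{j-l},\qquad \bar D_lz^j=\binom{k-j}{l}z^{j+l}.
\]
The element $\gamma=\mat0\varpi10$ exchanges $s_0$ and $s_1$, and acts on edge data by
\begin{equation}\label{eq:flip}
\gamma(P,Q)=\Big(\sum_jQ_j\varpi^{j-k}z^{k-j},\ \sum_jP_j\varpi^jz^{k-j}\Big).
\end{equation}
For $\xi\in C[G]$ let $v(\xi)$ be the least valuation of a coefficient, so that
$v(\xi f)\ge v(\xi)+v(f)$.

\begin{lem}\label{lem:interp}
There is an integer $c_0\ge0$, depending only on $F$, with the following property. Let
$\Phi$ be a polynomial in $(u_\sigma)_{\sigma\in S}$ of total degree at most $N$, with
coefficients in a $C$-vector space. Then each coefficient of $\Phi$ is a linear combination
of values $\Phi(u)$, $u\in\OO_F$, with scalars of valuation at least $-c_0N$.
\end{lem}

\begin{proof}
Write $u=\sum n_ib_i$ in a $\mathbb{Z}_p$-basis $(b_i)$ of $\OO_F$. The matrix
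$(\sigma(b_i))$ is invertible, so the $n_i$ are fixed linear forms in the $u_\sigma$. By
Newton's formula, $\Phi$ is a combination of the products $\prod_i\binom{n_i}{r_i}$ with
$\sum r_i\le N$, and the coefficients are integer combinations of values of $\Phi$. It
remains to note that $v(r_i!)\le er_i$.
\end{proof}

\begin{cor}\label{cor:burnside}
Every endomorphism of $V^0$ is the action of some $\xi\in C[I']$ with $v(\xi)\ge-O(|k|)$.
\end{cor}

\begin{proof}
Lemma \ref{lem:interp} gives this for $D_l$ and $\bar D_l$. The product
$\bar D_iD_k\bar D_{k-j}$ sends $z^j$ to $\varpi^k\binom kiz^i$ and kills the other
monomials.
\end{proof}

It is much cheaper to isolate one monomial approximately, and only among a few others.

\begin{lem}\label{lem:torus}
Let $R\ge L$. Let $\Sigma=\prod_\sigma\Sigma_\sigma$, where each
$\Sigma_\sigma\subset\{0,\dots,k_\sigma\}$ is a union of two intervals of at most $2R+1$
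integers, and let $i\in\Sigma$. There is a linear combination $\xi$ of matrices $\diag(1,t)$,
$t\in\OO_F^\times$, with $v(\xi)\ge-O(R)$, whose eigenvalues $\xi_j$ on the $z^j$ satisfy
\[
v(\xi_j)\ge-3L\quad(0\le j\le k),\qquad v(\xi_j-\delta_{ij})\ge R\quad(j\in\Sigma).
\]
\end{lem}

\begin{proof}
Consider the Lagrange polynomial
\[
\Lambda(j)=\prod_\sigma\prod_{r\in\Sigma_\sigma\smallsetminus\{i_\sigma\}}
\frac{j_\sigma-r}{i_\sigma-r}.
\]
Each set $\Sigma_\sigma\smallsetminus\{i_\sigma\}$ is a disjoint union of at most three
intervals. For an interval of $n$ integers, $\prod_r(j_\sigma-r)/n!$ is an integer. At
$j_\sigma=i_\sigma$ it is, up to sign, a nonzero binomial coefficient with upper entry at
most $k_\sigma$. Hence $v(\Lambda(j))\ge-3L$ for all $j$. Moreover $\Lambda$ has degree
$O(R)$ and coefficients of valuation at least $-O(R)$.

Let $(b_m)$ be a $\mathbb{Z}_p$-basis of $\OO_F$. Put $t_m=\exp(p^2b_m)$ and
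$X_m(j)=(t_m^j-1)/p$. Then $v(X_m(j))\ge1$ and
\[
\log(1+pX_m(j))=p^2\sum_\sigma\sigma(b_m)j_\sigma .
\]
The series $\log(1+pX)$ has integral coefficients. Solving for the $j_\sigma$, we can
therefore write $\Lambda(j)$ as a power series in the $X_m(j)$ with coefficients of
valuation at least $-O(R)$. Truncating it in a suitable degree $O(R)$ changes its values by
elements of valuation at least $R$. In the truncated series substitute
$(\diag(1,t_m)-1)/p\in C[G]$ for $X_m$. This gives $\xi$.
\end{proof}

\subsection{Bounded Eigenfunctions}

\begin{prop}\label{prop:eigen}
There is a bounded function $g\ne0$ with $Tg=ag$.
\end{prop}

\begin{proof}
Suppose not. By Hahn--Banach, $(T-a)\II$ is dense in $\II$. So each of the finitely many
generators $[1,z^j]$ of the $\OO_C[G]$-module $\II^0$ lies in $(T-a)\II+\II^1$. Hence
$\II^0\subset(T-a)\II^{-r}+\II^1$ for some $r$. By successive approximation, for each
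$P\in V$ there is a function $f_P$ with $(T-a)f_P=[1,P]$ and $v_x(f_P(x))\to\infty$ as $x$
leaves every finite set.

By our assumption $f_P$ is unique, so $P\mapsto f_P$ is linear and $K$-equivariant. For
fixed $x$, the map $P\mapsto f_P(x)$ commutes with an open subgroup of $K$. Since $V$ is
absolutely irreducible under every open subgroup \cite[\S2]{BS}, this map is a scalar. The
scalar depends only on the distance $n$ from $x$ to $s_0$; write it as $\tau^nb_n$. Taking
$P=1$ and $x=s_n$ in \eqref{eq:sn} shows that $b_n\to0$. The equation at distance $n\ge1$
reads
\[
b_{n-1}=ab_n-q\tau^2b_{n+1}.
\]
So the sequence $\min(v(b_n),v(b_{n+1}))$ is nonincreasing and tends to infinity. Thus all
$b_n$ vanish, which is absurd.
\end{proof}

\section{The Separation Constants}

\subsection{Arbitrary weights}

\begin{proof}[Proof of Theorem \ref{thm:all}]
\emph{Lower bounds.} Let $\Phi=\prod_\sigma(z_\sigma^q-z_\sigma)^{m_\sigma}$ with $qm\le k$.
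Then $v(\Phi)=0$. By \eqref{eq:nb}, $v_c(\tau\Phi)\ge|m|$ for finite $c$, and
$v_\infty(\tau\Phi)\ge|k|-q|m|$. Take $f=[1,\Phi]$. The choice
$m_\sigma=\lfloor k_\sigma/q\rfloor$ gives the bound for $\epsilon$, by Lemma \ref{lem:root}.
The choice $m_\sigma=\lfloor k_\sigma/(q+1)\rfloor$ gives the bound for $\epsilon_0$.

\emph{Upper bound for $\epsilon$.} First let $k=0$. Among the vertices of $\RR$ at which a
nonzero $f$ has least valuation, choose a deepest one. At its children $(T-a)f$ has the same
valuation. So $\epsilon=0$.

Now let $k\ne0$. Take $g$ as in Proposition \ref{prop:eigen}. After scaling and translating,
$v(g)=0$ and $P=g(s_0)$ has $v(P)=0$. By Lemma \ref{lem:interp}, $v(P(u))\le c_0|k|$ for
some $u\in\OO_F$, and after a translation by $K$ we may take $u=0$. For $n=c_0+1$, formula
\eqref{eq:sn} gives $v_{s_{2n}}(P)<0$, so $v_{s_{2n}}(g(s_0)-g(s_{2n}))<0$. Hence one of the
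differences $g(s_{2i})-g(s_{2i+2})$, $0\le i<n$, has negative valuation at $s_{2n}$, and so
has valuation at most $n|k|$ at $s_{2i+1}$. Translating again, we may assume that
\[
Q=g(s_1)-g(\kappa^{-1}s_1)\quad\text{has}\quad v(Q)\le n|k|
\]
for some $\kappa\in K$.

By Corollary \ref{cor:burnside}, choose $\xi\in C[I']$ acting on $V$ as $\kappa^{-1}$. The
eigenfunction $g-\xi\kappa g$ takes the values $0$ at $s_0$ and $Q$ at $s_1$. A second
application of the corollary gives, for each $j$, an eigenfunction $g_j$ with
\[
g_j(s_0)=0,\qquad \tau g_j(s_1)=z^{k-j},\qquad v(g_j)\ge-O(|k|).
\]
The coefficient of $z^j$ in $f(s_0)$ is $\pm\binom kj\omega(f,g_j)$. Now \eqref{eq:green},
\eqref{eq:pair} and Lemma \ref{lem:root} give $\epsilon\le O(|k|)$.

\emph{Upper bound for $\epsilon_0$.} Since $\epsilon_0\le\epsilon$, we may assume that
$|k|>3\nu$. Let $f\in\II$ with $v(f)=0$ and $v((T-a)f)>\nu$. Choose $y$ with $v_y(f(y))=0$.
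Then some neighbor $x$ of $y$ has $v_y(\tau f(x))\le\nu$. Translate $(x,y)$ to $(s_0,s_1)$,
and let $(P,Q)$ be the edge data of $f$. By \eqref{eq:sn} we have $v(P_j)\ge0$ and
$v(Q_j)\ge|k-j|$ for all $j$, and $v(P_i)+|i|\le\nu$ for some $i$.

We pair $f$ with its own mirror image. For $\xi$ as in Lemma \ref{lem:torus}, formula
\eqref{eq:flip} gives
\[
\omega(f,\xi\gamma f)=\sum_j\xi_{k-j}\Omega_j,\qquad
\Omega_j=(-1)^{|j|}\binom kj^{-1}\big(P_j^2\varpi^j-Q_j^2\varpi^{j-k}\big).
\]
The two terms in parentheses have valuations at least $|j|$ and $|k-j|$. For $j=i$ the first
has valuation at most $2\nu<|k-i|$, so $v(\Omega_i)\le2\nu$.

Take $R=2\nu+5L$ and $\Sigma_\sigma=\{r\mid\min(r,k_\sigma-r)\le R\}$, and let $\xi$ isolate
the index $k-i$. Every term with $j\ne i$ then has valuation at least $R-4L>2\nu$. Hence
$v(\omega(f,\xi\gamma f))\le2\nu$. On the other hand, by \eqref{eq:green} this valuation is
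at least $v((T-a)f)-O(R)$. So $v((T-a)f)\le O(\nu+L)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The first assertion follows as in \cite{Bre,Ass}. Suppose that $h\in B_N$ lies in
$(T-a)\II+\II^t$ for all $t$. By \eqref{eq:sep} it lies in the closure of $(T-a)B_{N-1}$.
This space is finite dimensional, hence closed, so $h$ maps to zero in $\Pi_{\uk,a}$.

For the second assertion, note that $v((a-a')f)\ge v((T-a)f)+v(b)$ for all $f\in\II$. So
$(T-a)f$ is integral if and only if $(T-a')f$ is, and they are then congruent modulo $b$.
Thus $\II^0\cap(T-a)\II$ and $\II^0\cap(T-a')\II$ have the same image in $\II^0/b$. The last
assertion follows from Theorem \ref{thm:main}$(ii)$, proved below.
\end{proof}

\subsection{Preparation}

From now on $|S^+|=1$. We regard $F$ as a subfield of $C$, and $V$ as the space of
polynomials of degree at most $k$ in one variable. When counting zeros we view them as
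binary forms of degree $k$, so that zeros at $\infty$ are included. For $P\ne0$, we write
$\bar P$ for the reduction of a scalar multiple of $P$ of valuation $0$.

For bounded $k$, parts $(i)$ and $(ii)$ of Theorem \ref{thm:main} follow from Theorem
\ref{thm:all}. \emph{Until the end of Section \ref{sec:eps} we therefore assume that $k$ is
large in terms of $F$.} We put
\[
A=2(q+2)^2L .
\]

The first lemma is a form of the estimate of Dwork and Robba \cite{DR}. We include the short
proof.

\begin{lem}\label{lem:wr}
Let $H_1,\dots,H_n\in V$, and let $\beta$ be the least valuation of an $n\times n$ minor of
their coefficient matrix. Then their Wronskian satisfies
$v(\Wr(H_1,\dots,H_n))\le\beta+\binom n2L$.
\end{lem}

\begin{proof}
Extend the Gauss valuation to $C(z)$. The operators $\partial^{[s]}=\frac1{s!}(d/dz)^s$ do
not decrease it. This is clear for polynomials, and follows for quotients by inverting
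Taylor series. For $r_1,\dots,r_n\in C(z)$, let $\beta(r_1,\dots,r_n)$ be the least
valuation of an $n\times n$ minor of the matrix $(\partial^{[s]}r_j)_{0\le s\le k,\,j}$. For
elements of $V$, this matrix is the coefficient matrix multiplied by an integral unipotent
triangular matrix, so we recover $\beta$.

We prove $v(\Wr(r_1,\dots,r_n))\le\beta(r_1,\dots,r_n)+\binom n2L$ by induction on $n$. The
cases $n=1$ and $r_1=0$ are clear. Multiplying all the $r_j$ by $r\neq0$ multiplies the
Wronskian by $r^n$. By the Leibniz rule, it multiplies the matrix by $r$ and by an integral
unipotent triangular matrix. So we may assume that $r_1=1$. The Wronskian is then
$\Wr(r_2',\dots,r_n')$, and the nonzero minors have the form
\[
\det\big(\partial^{[s_i]}r_j\big)_{i,j\ge2}
=\frac{1}{s_2\cdots s_n}\det\big(\partial^{[s_i-1]}r_j'\big)_{i,j\ge2},
\qquad 1\le s_i\le k .
\]
Hence $\beta(r_2',\dots,r_n')\le\beta(1,r_2,\dots,r_n)+(n-1)L$, which completes the
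induction.
\end{proof}

The next proposition contains all that we use about the equation at one vertex. We state it
at $s_0$; by translation it applies at any vertex.

\begin{prop}\label{prop:vertex}
Let $f:\TT\to V$ be a function, and put $P=f(s_0)$ and $Q^c=\tau f(c)$ for $c\sim s_0$. Let
$w$ and $u_c\ge0$ be real numbers such that $X=\sum_cu_c\le k-q$ and
\begin{equation}\label{eq:u}
v(Q^c_{c,k-j})\ge w+A\qquad\text{for all } j\ge u_c .
\end{equation}
$(i)$ If $v(\sum_cQ^c)>w+L$, then $v(Q^c)>w$ for all $c$.

\noindent$(ii)$ Suppose that $v((T-a)f(s_0))\ge w+A$. Let $m\ge w-\nu$ and $d_c\ge0$ be real
numbers such that
\begin{equation}\label{eq:d}
v(P_{c,j})\ge m+A\qquad\text{for all } j<d_c ,
\end{equation}
and put $Y=\sum_cd_c$. Assume one of the following:
\begin{enumerate}
\item[(a)] $Y>k$;
\item[(b)] $m=w-\nu$, $Y\ge X+A$, and $u_c+d_c\le Y$ for all $c$.
\end{enumerate}
Then $v(P)>m$, and $v(Q^c)>w$ for all $c$.
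\end{prop}

\begin{proof}
Let $\Gamma^c$ be obtained from $Q^c$ by deleting the terms \eqref{eq:u} from its expansion
at $c$. Then $v(Q^c-\Gamma^c)\ge w+A$, and $\Gamma^c$ vanishes at $c$ to order greater than
$k-u_c$. We claim that, for all scalars $b_c$,
\begin{equation}\label{eq:indep}
v\Big(\sum_cb_c\Gamma^c\Big)\le\min_cv(b_c\Gamma^c)+L .
\end{equation}
Since $\sum\lceil u_c\rceil\le k+1$ and the points $c$ have distinct reductions, the
coefficients $\Phi_{c,j}$ with $j<u_c$ of an element $\Phi\in V^0$ can be prescribed
arbitrarily in $\OO_C$. This is Hermite interpolation over the residue field, followed by
Nakayama's lemma. Let one of them, $\Phi_{c,j}$, be $1$ and the others $0$. The pairing of
$\Phi$ with the sum in \eqref{eq:indep} is then $\pm b_c\Gamma^c_{c,k-j}/\binom kj$, and
\eqref{eq:pair} proves the claim. Part $(i)$ is the case $b_c=1$.

For $(ii)$ it suffices, by $(i)$, to show that $v(P)>m+L$. Suppose that $v(P)\le m+L$. By
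\eqref{eq:d}, $\bar P$ has at least $d_c$ zeros at the reduction of each $c$. So $Y\le k$,
and we are in case (b).

Put $\Gamma=\sum\Gamma^c$. Then $v(\Gamma-aP)\ge w+A$ and $v(aP)\le w+L$. After multiplying
all the $\Gamma^c$ by one scalar, we therefore have
\[
v(\Gamma)=0,\qquad v(\Gamma_{c,j})\ge A-L\quad(j<d_c).
\]
At least one $c$ has $v(\Gamma^c)\le0$. If there were only one, then
$\bar\Gamma=\bar\Gamma^c$ would have more than $(k-u_c)+(Y-d_c)\ge k$ zeros. So there are at
least two.

Let $H^c$ be a scalar multiple of $\Gamma^c$ of valuation $0$, for each of the $n\le q+1$
indices with $\Gamma^c\ne0$. Let $W$ be the Wronskian of the $H^c$, viewed as a form of
degree $nk$. By \eqref{eq:indep}, the elementary divisors of the coefficient matrix of the
$H^c$ have valuation at most $L$. By Lemma \ref{lem:wr},
\[
v(W)\le nL+\tbinom n2L<A-L .
\]

Fix $c$, and choose $c'\ne c$ with $v(\Gamma^{c'})\le0$. Then $W$ is an $\OO_C$-multiple of
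the Wronskian in which $H^{c'}$ is replaced by $\Gamma$. Deleting from $\Gamma$ its terms of
order $j<d_c$ at $c$ changes this multiple by a polynomial of valuation at least $A-L$, and
so does not change $\bar W$. Only derivatives of order at most $q$ occur in the Wronskian.
Hence $\bar W$ vanishes at the reduction of $c$ to order at least $d_c-q$, and to order at
least $(d_c-q)+(k-u_c-q)$ if $\Gamma^c\ne0$. For $c=\infty$ this holds because
differentiation does not raise degrees. Altogether $\bar W$ has at least
\[
nk+Y-X-2q(q+1)>nk
\]
zeros, a contradiction.
\end{proof}

\begin{rem}\label{rem:orders}
The hypotheses can be read off from the neighboring vertices, by \eqref{eq:nb}. If
$v_c(f(c))\ge m'$, then $v(Q^c_{c,k-j})\ge m'+j$, so \eqref{eq:u} holds with
$u_c=(w-m'+A)^+$. If $v_c(\tau f(s_0))\ge w'$, then $v(P_{c,j})\ge w'-j$, so \eqref{eq:d}
holds with $d_c=(w'-m-A)^+$.
\end{rem}

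\subsection{The torsion exponent}

For a function $f$ and a vertex $y$, put
\[
\psi_f(y)=\min\Big(v_y(f(y))+\mu,\ \min_{c\sim y}v_y(\tau f(c))\Big).
\]
For a pair $\bp=(P,Q)$ and $0\le t\le1$, put
\[
\psi_t(\bp)=\min_j\min\big(v(P_j)+\mu+t(j-\mu),\ v(Q_j)+t(j-k+\mu)\big).
\]
If $\bp$ is the edge data of $f$, then $\psi_0(\bp)\ge\psi_f(s_0)$ and
$\psi_1(\bp)\ge\psi_f(s_1)$ by \eqref{eq:sn}. From the definitions we get
$\psi_t(\gamma\bp)=\psi_{1-t}(\bp)$, as well as
\begin{gather}
v(\omega(\bp,\bp'))\ge\psi_t(\bp)+\psi_t(\bp')-\mu-L,\label{eq:omega}\\
\psi_t(D_l\bp)\ge\psi_t(\bp)+(1-t)l,\qquad
\psi_t(\bar D_l\bp)\ge\psi_t(\bp)+tl.\label{eq:shift}
\end{gather}
We say that $\bp$ is \emph{$R$-concentrated at height $r$} if
\[
\psi_0(\bp)\ge r,\qquad\psi_1(\bp)\ge r,\qquad\psi_{1/2}(\bp)\le r+R .
\]
In the next three statements, the implied constants and the lower bound on $k$ also depend
on the constant implicit in the hypothesis. In our applications that constant depends only
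on $F$.

\begin{lem}\label{lem:conc}
Let $0\le\Delta=O(L)$. Let $f$ be a function, let $x\sim y$, and suppose that $r=\psi_f(y)$
is finite. Assume that $v_y((T-a)f(y))\ge r+A$, that $\psi_f(x)\ge r-\Delta$, and that
$\psi_f(c)\ge r$ for the other neighbors $c$ of $y$. Then there are a neighbor $c\ne x$ and
an element $h\in G$ carrying $(y,c)$ to $(s_0,s_1)$, such that the edge data of $hf$ are
$O(L)$-concentrated at height $r$.
\end{lem}

\begin{proof}
We may take $y=s_0$. Put $\delta=\Delta+A$. It suffices to rule out that the edge data of
$h_cf$ have $\psi_{1/2}\ge r+A+\delta/2$ for every $c\ne x$. Suppose that they do, and take
$w=r$ and $m=r-\mu$. Then \eqref{eq:u} and \eqref{eq:d} hold with
\[
u_c=(\mu-\delta)^+,\qquad d_c=\mu+\delta\qquad(c\ne x).
\]
By Remark \ref{rem:orders} they hold at $x$ with $u_x=\mu+\delta$ and $d_x=(\mu-\delta)^+$.

We have $X\le\max(\mu+\delta,(q+1)\mu-\delta)\le k-q$ and $Y-X\ge(q-1)\delta\ge A$. Also
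$u_c+d_c\le Y$ for every neighbor. If $\mu=\nu$, then condition (b) of Proposition
\ref{prop:vertex} holds. Otherwise $\mu=k/(q+1)$ and $Y\ge k+(q-1)\delta$, so (a) holds. In
both cases the proposition gives $\psi_f(y)>r$, a contradiction.
\end{proof}

\begin{lem}\label{lem:nondeg}
Let $\bp$ and $\bp'$ be $R$-concentrated at heights $r$ and $r'$, with $R=O(L)$. There is
$\eta\in C[I'\cup I'\gamma]$ with $v(\eta)\ge-O(L)$ and
\[
v(\omega(\bp,\eta\bp'))\le r+r'-\mu+O(L).
\]
\end{lem}

\begin{proof}
A pair is a sum of \emph{terms} $(P_jz^j,0)$ and $(0,Q_jz^j)$. On a term, $\psi_t$ is an
affine function of $t$, of slope $j-\mu$ or $j-k+\mu$. A term of $\bp$ of slope $\lambda$
has $\psi_{1/2}\ge r+|\lambda|/2$, and similarly for $\bp'$. Let $\bb$ and $\bb'$ be terms
of $\bp$ and $\bp'$ at which $\psi_{1/2}$ is attained, and let $i$ and $i'$ be their
degrees. Their slopes are at most $2R$ in absolute value. Replacing $\bp'$ by $\gamma\bp'$
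if necessary, we may assume that $\bb$ and $\bb'$ lie in different summands of $V\oplus V$.
The sum of their slopes is then $i+i'-k$, so $s=|i+i'-k|\le4R$.

We first isolate $\bb'$. Apply Lemma \ref{lem:torus} with $R'=2R+12L$ in place of $R$, with
$\Sigma$ the set of degrees within $R'$ of $\mu$ or of $k-\mu$, and with the index $i'$. We
claim that $\bp''=\xi\bp'$ satisfies
\begin{equation}\label{eq:isolate}
\psi_0(\bp''),\ \psi_1(\bp'')\ge r'-3L,\qquad
\psi_{1/2}(\bp''-\bb')\ge r'+R+3L\ge\psi_{1/2}(\bb')+3L .
\end{equation}
The first two bounds are clear. The terms of $\bp'$ with degree outside $\Sigma$ have slope
at least $R'$ in absolute value. So does the other term of degree $i'$, because
$k-2\mu-2R\ge k/3-2R\ge R'$. The contributions of these terms to $\bp''-\bb'$ have
$\psi_{1/2}\ge r'+R'/2-3L$. Every other term of $\bp'$ occurs in $\bp''-\bb'$ with a scalar
of valuation at least $R'$. This proves the claim.

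Next we move $\bb'$ to degree $k-i$. If $i+i'\ge k$, put $U(u)=\bn(u)$ and $U_l=D_l$.
Otherwise put $U(u)=\bar\bn(u)$ and $U_l=\bar D_l$. Consider the polynomial
\[
\Omega(u)=\omega(\bp,U(u)\bp'')=\sum_l\Omega_lu^l,\qquad\Omega_l=\omega(\bp,U_l\bp''),
\]
and put $\rho=r+r'-\mu$. By \eqref{eq:omega} and \eqref{eq:shift}, with $t=0$ or $t=1$, we
have $v(\Omega_l)\ge\rho+l-4L$.

The term $U_s\bb'$ has degree $k-i$, so $\omega(\bp,U_s\bb')=\omega(\bb,U_s\bb')$. The
binomial coefficient in $U_s\bb'$ has valuation at most $L$. Hence
\[
v(\omega(\bp,U_s\bb'))\le\psi_{1/2}(\bb)+\psi_{1/2}(\bb')+s/2-\mu+L .
\]
By \eqref{eq:omega}, \eqref{eq:shift} and \eqref{eq:isolate} with $t=1/2$, the valuation of
$\omega(\bp,U_s(\bp''-\bb'))$ exceeds this bound by at least $L$. Therefore
$v(\Omega_s)\le\rho+O(L)$.

It follows that $\Omega$ has Gauss valuation $v(\Omega)\le\rho+O(L)$, and that this
valuation is attained only in degrees $O(L)$. So $\Omega$ has $O(L)$ roots $\zeta$ with
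$v(\zeta)\ge0$. For $u\in\OO_F$ we have $v(\Omega(u))=v(\Omega)+\sum_\zeta v(u-\zeta)$, the
sum being over these roots. For an integer $n\ge0$, the set of $u$ with $v(u-\zeta)>n$ has
Haar measure at most $q^{-n-1}$. So the mean of $v(u-\zeta)$ is at most $1/(q-1)$, and some
$u$ has $v(\Omega(u))\le\rho+O(L)$. Take $\eta=U(u)\xi$, or $U(u)\xi\gamma$ if $\bp'$ was
replaced.
\end{proof}

\begin{prop}\label{prop:deep}
Let $f\in\II$ and $x\sim y$. Suppose that, at every vertex $y'\in\TT(x,y)$, we have
$v_{y'}((T-a)f(y'))\ge0$ and $\psi_f(y')\ge\psi_f(y)$. Suppose also that
$\psi_f(x)\ge\psi_f(y)-O(L)$. Then $\psi_f(y)\ge-O(L)$.
\end{prop}

\begin{proof}
We may assume that $r=\psi_f(y)\le-A$. By Lemma \ref{lem:conc}, after a translation the edge
data of $f$ are $O(L)$-concentrated at height $r$, and $(T-a)f$ is integral on
$\TT(s_0,s_1)$.

Let $g$ be as in Proposition \ref{prop:eigen}. The finite values of $\psi_g$ lie in a
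discrete set and are at least $v(g)$, so $\psi_g$ has a minimum $r'$. We have
$v(g)\ge r'-\mu$. By Lemma \ref{lem:conc}, after a translation the edge data of $g$ are
$O(L)$-concentrated at height $r'$. Take $\eta$ as in Lemma \ref{lem:nondeg}. Since $\eta g$
is an eigenfunction, \eqref{eq:green} gives the first of the inequalities
\[
r'-\mu-O(L)\le v(\omega(f,\eta g))\le r+r'-\mu+O(L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(ii)$]
Theorem \ref{thm:all} gives $\epsilon_0\ge\mu-1$. Conversely, let $0\neq f\in\II$ with
$(T-a)f\in\II^0$. Apply Proposition \ref{prop:deep} at a vertex $y$ where $\psi_f$ is least.
It gives $v(f)+\mu\ge\psi_f(y)\ge-O(L)$.
\end{proof}

\subsection{The separation constant}\label{sec:eps}

Near the root of $\RR$, a solution can be much larger than Proposition \ref{prop:deep}
allows deep inside the tree. We first write down the extremal profile of valuations. It
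comes in two versions: the sign $+$ will give the upper bound, and the sign $-$ the lower
bound.

Put $A'=8(q+1)A$, and let $n$ be the largest integer with $k/q^n\ge2A'$. Then
$3\le n=O(L)$ and $k/q^n=O(L)$. Fix a sign. For $1\le i\le n$ put
$\nu_i=\mu+(\mu'-\mu)(-q)^{1-i}$, and define
\begin{gather*}
J_1=\frac kq\pm\frac{A'}2,\quad\lambda_1=0,\qquad
J_i=\frac k{q^i}\pm A',\quad\lambda_i=\nu_{i-1}+\nu_i\quad(i\ge2),\\
M_i=\max(J_i,\lambda_i),\qquad d_i=\frac{M_i+J_i}2 .
\end{gather*}
Starting from $m_0=0$ and $w_0=-\infty$, put
\[
w_i=m_{i-1}+d_i,\qquad m_i=w_i-\nu_i,\qquad u_i=w_{i-1}-m_i .
\]
One should think of $m_i$ as the valuation of $f$ at depth $i$, and of $w_i$ as the
valuation there of the terms of $Tf$. Across an edge from depth $i-1$ to depth $i$, the two
values of $f$ then vanish towards each other to orders $d_i$ and $u_i^+$. The difference
$J_i$ of these orders is roughly divided by $q$ at each step.

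We record some properties of these numbers. We have $u_1=-\infty$ and $u_i=\lambda_i-d_i$ for
$i\ge2$. In all cases $u_i^+=(M_i-J_i)/2$ and $d_i\ge J_i\ge A'$. Since
$0\le\mu'-\mu\le k/(q(q+1))$, we have
\begin{equation}\label{eq:nu}
\nu_i\le\nu,\qquad|\nu_i-\mu|\le k/q^{i+1},\qquad|\nu_i-\nu_{i-1}|\le k/q^i .
\end{equation}
If $\nu\le k/(q+1)$, then all $\nu_i$ equal $\nu$. If $\nu>k/(q+1)$, then
$\lambda_i\ge\mu\ge J_i$, and so $M_i=\lambda_i$, for $i\ge2$. In both cases
\begin{equation}\label{eq:step}
w_i-w_{i-1}=d_i-\nu_{i-1}=J_i-\min\Big(\nu,\frac{J_i}2\Big)+\frac{\nu_i-\nu_{i-1}}2
\qquad(i\ge2).
\end{equation}
Moreover $w_1=J_1$, $\nu_1=\mu'$ and $\nu_n=\mu+O(L)$. Summing, we find for either sign that
\begin{equation}\label{eq:total}
w_n=\frac k{q-1}-\sum_{i\ge2}\min\Big(\nu,\frac k{2q^i}\Big)-\frac{\mu'-\mu}2+O(L^2).
\end{equation}

\begin{lem}\label{lem:profile}
Let $1\le i<n$, and put $X_i=d_i+qu_{i+1}^+$ and $Y_i=u_i^++qd_{i+1}$. Then
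$\pm(Y_i-X_i)\ge A'$ and $X_i+Y_i\le2k+A'/2$. Moreover one of the following holds:
\begin{enumerate}
\item[(a)] $X_i+Y_i\ge2k-A'/2$;
\item[(b)] $\nu_i=\nu$ and $u_{i+1}\ge u_i+2A$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $Y_i-X_i=qJ_{i+1}-J_i$, which gives the first inequality. We also have
$X_i+Y_i=M_i+qM_{i+1}$.

Suppose that $\nu\le k/(q+1)$. Then every $M_i$ is at most $2k/(q+1)$, so $X_i+Y_i\le2k$.
Condition (b) is clear for $i=1$. For $i\ge2$ it follows from
$u_{i+1}-u_i=d_i-d_{i+1}\ge(J_i-J_{i+1})/2\ge A'$.

Suppose that $\nu>k/(q+1)$. For $i\ge2$ we get
$X_i+Y_i=\lambda_i+q\lambda_{i+1}=2(q+1)\mu=2k$, so (a) holds. For $i=1$ we get
\[
X_1+Y_1=J_1+q\lambda_2=2k\pm\frac{A'}2-(q-1)\Big(\frac kq-\mu'\Big).
\]
If $\mu'=k/q$, then (a) holds. Otherwise $\nu_1=\mu'=\nu$, and (b) holds.
\end{proof}

Put $(\hat m_i,\hat w_i)=(m_i,w_i)$ for the sign $+$, and $(\hat m_i,\hat w_i)=(-w_i,-m_i)$
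for the sign $-$. Let $f$ be a function supported on $\RR$; for the sign $-$ assume that
$f(s_0)=0$. For $1\le i\le n$, let $E_i$ be the largest element of
$\mathbb{R}\cup\{\infty\}$ such that
\[
v_y(f(y))\ge\hat m_i+E_i,\qquad v_y(\tau f(c))\ge\hat w_i+E_i
\]
for all $y\in\RR$ of depth $i$ and all $c\sim y$. At depth $0$ one of the two conditions is
empty, and we put $E_0=v(f(s_0))$ for the sign $+$ and $E_0=\min_{c\sim s_0}v(\tau f(c))$
for the sign $-$. The maximum principle is the following statement.

\begin{lem}\label{lem:max}
Let $1\le i<n$. Suppose that $E_i$ is finite, that $E_i\le E_{i-1}$, and that
$v_y((T-a)f(y))\ge\hat w_i+E_i+A$ for all $y\in\RR$ of depth $i$. Then $E_{i+1}<E_i$.
\end{lem}

\begin{proof}
Suppose that $E_{i+1}\ge E_i$. We show that Proposition \ref{prop:vertex}$(ii)$ applies at
every vertex of depth $i$, with $m=\hat m_i+E_i$ and $w=\hat w_i+E_i$. This contradicts the
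maximality of $E_i$. Note that $w-m=\nu_i\le\nu$. By Remark \ref{rem:orders}, we may use the
following pairs $(u_c,d_c)$:
\[
\begin{array}{c|c|c}
\text{sign}&\text{parent}&\text{each of the $q$ children}\\ \hline
+&\big(d_i+A,\ (u_i-A)^+\big)&\big((u_{i+1}+A)^+,\ d_{i+1}-A\big)\\
-&\big((u_i+A)^+,\ d_i-A\big)&\big(d_{i+1}+A,\ (u_{i+1}-A)^+\big)
\end{array}
\]
For either sign,
\[
X\le\min(X_i,Y_i)+A'/8,\qquad Y\ge\max(X_i,Y_i)-A'/8 .
\]
Lemma \ref{lem:profile} gives $\min(X_i,Y_i)\le k-A'/4$, so $X\le k-q$. It also gives
$Y-X\ge3A'/4\ge A$. In case (a) of that lemma we have $\max(X_i,Y_i)\ge k+A'/4$, so $Y>k$.

In case (b) we have $m=w-\nu$, and it remains to check that $u_c+d_c\le Y$. There are at
least two children, so for a child $u_c+d_c\le(X+Y)/2\le Y$. For the parent $x$ and a child
$c$ we use $u_{i+1}\ge u_i+2A$. With the sign $+$ it gives $d_x\le u_c$, whence
$u_x+d_x\le X\le Y$. With the sign $-$ it gives $u_x\le d_c$, whence $u_x+d_x\le Y$.
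\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(i)$]
\emph{The upper bound.} Take the sign $+$. Let $f\in\II$ be supported on $\RR$, with
$f(s_0)\ne0$ and with $(T-a)f$ integral on $\RR\smallsetminus\{s_0\}$. By Lemma
\ref{lem:root} and \eqref{eq:total}, it suffices to show that $E_0\ge-w_n-O(L)$.

The reduction $\overline{f(s_0)}$ has at most $k/q$ zeros at one of the $q$ finite points
$c$. By \eqref{eq:nb}, $v_c(\tau f(s_0))\le E_0+k/q\le E_0+w_1$. Hence $E_1\le E_0$. By
\eqref{eq:nu} and \eqref{eq:step}, the $w_i$ are nondecreasing. Suppose that $w_i+E_i>-A$ for
some $1\le i<n$, and take the first such $i$. Then Lemma \ref{lem:max} gives
$E_0\ge E_i>-w_n-A$, as required.

Otherwise Lemma \ref{lem:max} gives $E_0\ge E_1>\dots>E_n$. The minimum of $\psi_f$ at depth
$i$ differs from $w_i+E_i$ by at most $|\nu_i-\mu|$, which is $O(L)$ for $i=n-1$ and $i=n$.
Also $w_n-w_{n-1}=O(L)$. Let $y$ minimize $\psi_f$ among the vertices of $\RR$ of depth at
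least $n$, and let $x$ be its parent. Then $\psi_f(y)\le w_n+E_n+O(L)$. We have
$\psi_f(x)\ge\psi_f(y)-O(L)$: this is clear if $x$ has depth at least $n$, and follows from
$E_{n-1}>E_n$ if $x$ has depth $n-1$. Proposition \ref{prop:deep} gives $\psi_f(y)\ge-O(L)$.
Hence $E_0\ge E_n\ge-w_n-O(L)$.

\emph{The lower bound.} Take the sign $-$, and write $\epsilon=\epsilon(k,a)$. Put
$d=\lfloor k/q\rfloor$, $\Phi=(z^q-z)^d$ and $\Psi=z^{k-qd}$. Then
$v\langle\Phi,\Psi\rangle\le0$. For $f\in\II$ supported on $\RR$, consider the linear form
\[
(T-a)f\big|_{\RR\smallsetminus\{s_0\}}\longmapsto\langle f(s_0),\Psi\rangle .
\]
By Lemma \ref{lem:root} it is well defined and lowers valuations by at most $\epsilon+L$. By
Hahn--Banach it is given by pairing with a function $g$ supported on
$\RR\smallsetminus\{s_0\}$, with $v(g)\ge-\epsilon-L$. Taking for $f$ a function supported at
one vertex, we find that
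\[
\sum_{c\sim s_0}\tau g(c)=\Psi,\qquad (T-a)g=0\ \text{ on }\RR\smallsetminus\{s_0\}.
\]
By \eqref{eq:total} it suffices to show that $v(g)\le-w_n+O(L)$. Let $E_i$ be the numbers
attached to $g$.

Some child $c$ of $s_0$ has $v\langle\tau\Phi,g(c)\rangle\le0$. Since $v_c(\tau\Phi)\ge d$,
inequality \eqref{eq:pair} gives $v_c(g(c))\le L-d$. As $\hat m_1=-k/q+A'/2$, we get
$E_1\le L+1-A'/2<-L$.

We claim that $E_1\le E_0$. If not, apply Proposition \ref{prop:vertex}$(i)$ at $s_0$ with
$w=E_0$. By Remark \ref{rem:orders} we may take $u_\infty=0$ and $u_c=k/q-A'/2+A$ for finite
$c$, so that $X\le k-q$. Since $v(\Psi)=0>E_0+L$, we get $v(\tau g(c))>E_0$ for all $c$. This
contradicts the definition of $E_0$.

Lemma \ref{lem:max} now gives $E_n<E_1<0$. So at some vertex $y$ of depth $n$, either
$v_y(g(y))<-w_n$, or $v_y(\tau g(c))<-m_n$ for a neighbor $c$. In the first case we are done.
In the second, apply Proposition \ref{prop:vertex}$(i)$ at $y$, with $w=v(g)+\mu-2A$ and all
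$u_c=(\mu-A)^+$. Its hypothesis holds because $Tg(y)=ag(y)$ has valuation at least
$v(g)+\mu$ at $y$. We obtain $v(g)+\mu-2A<-m_n$. Since $m_n+\mu=w_n+O(L)$, this is the
required bound.
\end{proof}

\subsection{The case $v(a)=1/2$}

We end by showing that the logarithm is necessary. For $F=\mathbb{Q}_p$, the example
corresponds to the shrinking discs of slope $1/2$ found by Buzzard and Gee \cite{BG}.

\begin{proof}[Proof of Theorem \ref{thm:main}$(iii)$]
Put $a=\varpi^{1/2}$, so that $\tau=a^k$. We use the valuations $v_x$ on forms of every
degree; they are multiplicative. For each oriented edge $(x,y)$, choose $h\in G$ carrying
$(s_0,s_1)$ to it, and let $\ell_{xy}$ be the image under $h$ of the linear form $z$. Then
$v_x(\ell_{xy})=0$ and $v_y(\ell_{xy})=1/2$.

Suppose that $(x,y)=(s_0,s_1)$, and let $x'\ne x$ be a neighbor of $y$. Both $\ell_{xy}$ and
$a\ell_{yx'}$ have the form $tz+\varpi u$, with $t\in\OO_F^\times$ and $u\in\OO_F$. So their
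$(q-1)$-th powers are congruent modulo $\varpi$. We raise this congruence to the power $p^N$
and translate. For every edge $(x,y)$ and every neighbor $x'\ne x$ of $y$, we get
\begin{equation}\label{eq:cong}
v_x\big((a\ell_{yx'})^{k-1}-\ell_{xy}^{k-1}\big)\ge N+1,\qquad
v_x\big((a\ell_{yx})^{k-1}\big)=k-1\ge N+1 .
\end{equation}

The linear forms $z$, $1-z$ and $-1$ vanish at $0$, $1$ and $\infty$ respectively, and their
sum is zero. Each has valuation $n/2$ at the $n$-th vertex of the ray from $s_0$ to its zero.
Define an antisymmetric function $\phi$ on oriented edges as follows. On the outward edges of
each of the three rays it equals the corresponding form, and off the rays it vanishes. Then
$\sum_{y\sim x}\phi(x,y)=0$ for all $x$. Put
\[
f(x)=\sum_{y\sim x}\phi(x,y)\,\ell_{xy}^{k-1}.
\]
By \eqref{eq:cong}, modulo elements of valuation at least $N+1$ at $x$,
\[
\tau f(y)=\sum_{x'\sim y}a\phi(y,x')(a\ell_{yx'})^{k-1}
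\equiv a\,\ell_{xy}^{k-1}\sum_{x'\ne x}\phi(y,x')=a\,\phi(x,y)\,\ell_{xy}^{k-1}.
\]
Summing over $y\sim x$ gives $v((T-a)f)\ge N+1$.

On the other hand $f(s_0)\equiv z^k+(1-z)^k-1$ modulo $\varpi$, and the coefficient $-k$ of
$z$ in this polynomial is a unit. So $v(f)=0$. Finally $v_x(f(x))\to\infty$, so the
restriction of $f$ to a large ball is an element of $\II$ with the same two properties.
\end{proof}

\end{document}
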